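\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\gravc}{K_0(\operatorname{Var}_\CC)}
\newcommand{\Kn}{\ensuremath{\operatorname{K3}^{[n]}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Bl}{Bl}

\title[L-equivalence and D-equivalence for K3 surfaces]{A short proof that very general L-equivalent K3 surfaces are D-equivalent}
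\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meinsma showed that $L$-equivalent K3 surfaces are $D$-equivalent if the transcendental lattice of one of them has only scalar Hodge endomorphisms and the Picard rank is not $18$. We give a short proof in which the required Hodge isometry comes from a single determinant, that of a composition pairing. The proof needs no condition on the Picard rank. A variant gives a Hodge isometry of transcendental lattices for hyperk\"ahler manifolds of \Kn-type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\gravc$ be the Grothendieck ring of complex varieties, and let $\LL$ be the class of the affine line, which is a zero-divisor by \cite{Bor18}. Following Kuznetsov and Shinder \cite{KS18}, we call smooth projective varieties $X$ and $Y$ \emph{$L$-equivalent} when $[X]-[Y]$ is killed by a power of $\LL$. We call them \emph{$D$-equivalent} when their bounded derived categories of coherent sheaves are equivalent as $\CC$-linear triangulated categories. Meinsma proposed the following link between the two notions.

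\begin{conjecture}[{\cite[Conjecture 1.5]{Mei25}}]\label{conj}
For projective hyperk\"ahler manifolds, $L$-equivalence implies $D$-equivalence.
\end{conjecture}

The main theorem of \cite{Mei24} confirms this for K3 surfaces of Picard rank $\rho\neq18$ whose transcendental lattice $T(X)$ has only scalar Hodge endomorphisms. The purpose of this note is to give a simpler proof, which also covers $\rho=18$.

\begin{theorem}[See Theorem \ref{thm:main}]\label{thm:intro}
Let $X$ and $Y$ be $L$-equivalent complex projective K3 surfaces, and suppose that $\End(T(X)_\Q)=\Q$. Then $T(X)$ and $T(Y)$ are Hodge isometric, and so $X$ and $Y$ are $D$-equivalent.
\end{theorem}

The proof in \cite{Mei24} constructs the isometry in four steps.
\begin{enumerate}
\item[i)] The Hodge structures $T(X)$ and $T(Y)$ are isomorphic. This uses Efimov's cancellation theorem \cite[Theorem 2.3, Lemma 3.7]{Efi18}, which is proved through Krull--Schmidt categories modulo each prime and projective modules over endomorphism rings.
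\item[ii)] The two lattices have the same discriminant. This uses gluing groups of arbitrary polarisable Hodge structures of weight $2$.
\item[iii)] The two forms agree up to sign. This uses a description of the lattice structures on a given Hodge structure, and a formula for their discriminants.
\item[iv)] The sign is fixed by comparing signatures, which requires $\rho\neq18$.
\end{enumerate}
Billi and Li Bassi follow the same steps for unimodular Hodge lattices of K3-type \cite[\S2.2]{BL25}. Related results for cubic fourfolds and their varieties of lines are in \cite{MM25}.

Our proof replaces all four steps by the computation of a $1\times1$ determinant. Apart from textbook Hodge theory, it uses Bittner's presentation of $\gravc$ and the Derived Torelli Theorem, both of which the earlier proof also needs.

\subsection{Proof strategy}
Put $T=T(X)$ and let $T^*\subset T_\Q$ be the dual lattice. For any polarisable integral Hodge structure $H$ of weight $2$, composing morphisms
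\[
T\longrightarrow H\longrightarrow T^*
\]
gives a pairing with values in $\End(T_\Q)=\Q$. Under direct sums, its rank $r(H)$ is additive and its absolute determinant $\Delta(H)$ is multiplicative. Consequently $r$ and $\Delta$ take the same values on $H^2(X,\Z)$ and $H^2(Y,\Z)$.

No bilinear form on $H$ enters this definition. However, if $H$ is the second cohomology of a K3 surface, then by Poincar\'e duality the morphisms $H\to T^*$ are exactly the adjoints of the morphisms $T\to H$. The condition $r(H)=\Delta(H)=1$ then says that $\Hom(T,H)$ is generated by an isometric embedding. This is true for $X$, so it is true for $Y$. Exchanging $X$ and $Y$ shows that the embedding $T(X)\to T(Y)$ is onto.

The use of integral Hodge structures to study $L$-equivalence is due to Efimov, whose cancellation argument also involves the functor $\Hom(T,-)$ and compositions of morphisms \cite[\S\S2--3]{Efi18}. The idea of combining a $\Q^\times$-valued invariant with unimodularity is Meinsma's \cite[\S4]{Mei24}. Determinants of pairings are also familiar invariants of integral representations, for instance in the regulator constants of \cite{DD09}. Our contribution is the choice of the invariant $\Delta$, which detects the isometry directly.

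\subsection{Structure of the paper}
Section \ref{sec:prelim} collects standard facts. Section \ref{sec:pairing} defines and computes $r$ and $\Delta$, and Section \ref{sec:main} proves Theorem \ref{thm:intro}. Section \ref{sec:hk}, which is not needed for Theorem \ref{thm:intro}, treats hyperk\"ahler manifolds of \Kn-type.

\section{Lattices and Hodge structures}\label{sec:prelim}

\subsection{Hodge lattices}
By a \emph{Hodge structure} we mean a polarisable pure Hodge structure on a free abelian group of finite rank. The weight is $2$ unless stated otherwise, and all types $(p,2-p)$ with $p\in\Z$ are allowed. The symbols $\Hom$ and $\End$ always refer to morphisms of integral or rational Hodge structures. The group $\Hom(A,B)$ is free of finite rank, and $\Hom(A,B)\otimes\Q=\Hom(A_\Q,B_\Q)$. Every polarisable rational Hodge structure is a direct sum of simple ones \cite[Lemma 7.26]{Voi02}.

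A \emph{Hodge lattice} is a Hodge structure $A$ with a non-degenerate integral symmetric bilinear form $x\cdot y$, such that $A^{p,q}$ and $A^{p',q'}$ are orthogonal unless $(p',q')=(q,p)$. Its dual
\[
A^*\coloneqq\{x\in A_\Q\mid x\cdot A\subset\Z\}
\]
is a Hodge structure with $(A^*)_\Q=A_\Q$. We call $A$ \emph{unimodular} if $A^*=A$.

For Hodge lattices $A$ and $B$, taking adjoints is an isomorphism
\[
\Hom(A_\Q,B_\Q)\overset{\sim}{\longrightarrow}\Hom(B_\Q,A_\Q),\qquad u\longmapsto u^\dagger,
\]
where $u(a)\cdot b=a\cdot u^\dagger(b)$. We have
\begin{equation}\label{eq:adjoint}
u(A)\subset B^*\iff u^\dagger(B)\subset A^*,
\end{equation}
since both sides say that $u(a)\cdot b\in\Z$ for all $a\in A$ and $b\in B$.

\subsection{K3 surfaces}\label{sec:k3}
K3 surfaces are complex and projective throughout. The following facts can be found in \cite[Chapters 1 and 3]{Huy16}.

For a K3 surface $X$, the cup product makes $H_X\coloneqq H^2(X,\Z)$ a unimodular Hodge lattice. The space $H^{2,0}(X)$ is spanned by a class $\sigma_X$ with $\sigma_X\cdot\overline{\sigma}_X>0$. The transcendental lattice $T(X)\coloneqq\NS(X)^\perp$ is a primitive Hodge sublattice of $H_X$, and
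\[
(H_X)_\Q=T(X)_\Q\oplus\NS(X)_\Q.
\]
The first summand is simple and its complexification contains $\sigma_X$. The second is purely of type $(1,1)$. Schur's lemma therefore gives, for any two K3 surfaces,
\begin{equation}\label{eq:schur}
\Hom(T(X),H_Y)=\Hom(T(X),T(Y)),
\end{equation}
and every non-zero element of this group induces an isomorphism $T(X)_\Q\simeq T(Y)_\Q$.

\begin{theorem}[Derived Torelli Theorem {\cite{Muk87}, \cite[Theorem 3.3]{Orl97}}]\label{thm:torelli}
K3 surfaces $X$ and $Y$ are $D$-equivalent exactly when $T(X)$ and $T(Y)$ are Hodge isometric.
\end{theorem}

\section{The composition pairing and Hodge isometries}\label{sec:pairing}

Fix a K3 surface $X$ with $\End(T(X)_\Q)=\Q$, and put $T\coloneqq T(X)$. For a Hodge structure $H$, consider the pairing
\begin{equation}\label{eq:pairing}
\Hom(H,T^*)\times\Hom(T,H)\longrightarrow\End(T_\Q)=\Q,\qquad(g,f)\longmapsto g\circ f.
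\end{equation}
Write $H_\Q\simeq T_\Q^{\oplus r}\oplus W$, where no simple summand of $W$ is isomorphic to $T_\Q$. After tensoring with $\Q$, the pairing becomes the product of a row vector and a column vector of length $r$. So both groups in \eqref{eq:pairing} have rank $r$, and the pairing is non-degenerate.

\begin{definition}\label{def:delta}
Choose $\Z$-bases $g_1,\dots,g_r$ of $\Hom(H,T^*)$ and $f_1,\dots,f_r$ of $\Hom(T,H)$. We set
\[
r(H)\coloneqq r,\qquad\Delta(H)\coloneqq\bigl|\det(g_i\circ f_j)_{i,j}\bigr|\in\Q_{>0},
\]
where the empty determinant is $1$.
\end{definition}

A change of bases multiplies the determinant by $\pm1$, so $\Delta(H)$ depends only on the isomorphism class of $H$. The pairing of a direct sum is block diagonal, so
\begin{equation}\label{eq:additive}
r(H\oplus H')=r(H)+r(H'),\qquad\Delta(H\oplus H')=\Delta(H)\,\Delta(H').
\end{equation}

\begin{lemma}\label{lem:key}
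Let $S$ be a K3 surface with $r(H_S)=1$, and let $f$ generate $\Hom(T,H_S)$. Then
\[
f(x)\cdot f(y)=\Delta(H_S)\,(x\cdot y)\qquad\text{for all }x,y\in T.
\]
\end{lemma}

\begin{proof}
Since $H_S^*=H_S$, it follows from \eqref{eq:adjoint} that $f^\dagger$ generates $\Hom(H_S,T^*)$. Hence $\Delta(H_S)=|q|$, where $q\coloneqq f^\dagger\circ f\in\Q$. By the definition of the adjoint,
\[
f(x)\cdot f(y)=x\cdot f^\dagger(f(y))=q\,(x\cdot y).
\]
Extend this identity to $T_\CC$ and take $x=\sigma_X$ and $y=\overline{\sigma}_X$. As $f(\sigma_X)$ is a non-zero multiple of $\sigma_S$, the left-hand side is positive. Thus $q>0$.
\end{proof}

\begin{remark}
The last step is the reason that $\rho=18$ needs no special treatment. It shows that no K3 surface has a transcendental lattice Hodge isometric to $T(X)$ with its form negated. Such a surface is proposed in \cite[Remark 3.12]{Mei24} using the surjectivity of the period map. But negating the form makes $\sigma_X\cdot\overline{\sigma}_X$ negative, so the resulting point lies outside the period domain.
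\end{remark}

\section{Hodge realisation and the main theorem}\label{sec:main}

The next statement is Efimov's Hodge realisation \cite[\S3]{Efi18} in the form we need. We recall its short proof.

\begin{proposition}\label{prop:realisation}
Let $\mu$ be a function from isomorphism classes of Hodge structures to an abelian group, with $\mu(H\oplus H')=\mu(H)+\mu(H')$. If $X$ and $Y$ are $L$-equivalent smooth projective varieties, then $\mu(H^2(X))=\mu(H^2(Y))$. Here $H^m$ denotes integral cohomology modulo torsion.
\end{proposition}

\begin{proof}
By Bittner's theorem \cite[\S3]{Bit04}, the group $\gravc$ is presented by the classes of smooth projective varieties and the relations
\[
[\emptyset]=0,\qquad[\Bl_ZV]+[Z]=[V]+[E],
\]
where $Z\subset V$ is a smooth closed subvariety and $E$ is the exceptional divisor. For $V$ smooth and projective and $k\in\Z$, put
\[
\mu_k(V)\coloneqq\mu\bigl(H^{2k+2}(V)\otimes\Z(k)\bigr).
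\]
The blow-up and projective bundle formulas \cite[\S7.3.3]{Voi02} give isomorphisms $H^m(\Bl_ZV)\oplus H^m(Z)\simeq H^m(V)\oplus H^m(E)$ of Hodge structures of weight $m$. So each $\mu_k$ extends to a group homomorphism on $\gravc$.

Since $\LL[V]=[V\times\PP^1]-[V]$, the K\"unneth formula gives $\mu_k(\LL a)=\mu_{k-1}(a)$ for all $a\in\gravc$. Applying $\mu_n$ to $\LL^n([X]-[Y])=0$ yields $\mu_0(X)=\mu_0(Y)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be $L$-equivalent K3 surfaces with $\End(T(X)_\Q)=\Q$. Then $T(X)$ and $T(Y)$ are Hodge isometric, and $X$ and $Y$ are $D$-equivalent.
\end{theorem}

\begin{proof}
Let $T=T(X)$. By \eqref{eq:schur}, the group $\Hom(T,H_X)=\End(T)=\Z$ is generated by the inclusion. Hence $r(H_X)=1$, and $\Delta(H_X)=1$ by Lemma \ref{lem:key}.

By \eqref{eq:additive}, Proposition \ref{prop:realisation} applies to $\mu=(r,\Delta)$, with values in the group $\Z\times\Q_{>0}$. So $r(H_Y)=1$ and $\Delta(H_Y)=1$. By Lemma \ref{lem:key} and \eqref{eq:schur}, a generator of $\Hom(T,H_Y)$ is a morphism $f\colon T(X)\to T(Y)$ that preserves the forms.

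As $f_\Q$ is an isomorphism, we also have $\End(T(Y)_\Q)=\Q$. We may therefore exchange $X$ and $Y$ to obtain a form-preserving morphism $f'\colon T(Y)\to T(X)$. The composite $f\circ f'$ is a scalar that preserves the form, so it equals $\pm1$. Thus $f$ is surjective, and hence a Hodge isometry. Theorem \ref{thm:torelli} completes the proof.
\end{proof}

\section{Applications and limitations}\label{sec:hk}

Let $X$ be a projective hyperk\"ahler manifold of \Kn-type with $n\geq2$, and equip $H_X=H^2(X,\Z)$ with the Beauville--Bogomolov--Fujiki form. The facts in Section \ref{sec:k3} that precede Theorem \ref{thm:torelli} remain true, except for unimodularity: the group $H_X^*/H_X$ is cyclic of order $2n-2$ \cite{Bea83}. In particular, Definition \ref{def:delta} makes sense for $T=T(X)$ whenever $\End(T_\Q)=\Q$.

Because unimodularity fails, \cite[\S5]{Mei24} assumes that the two transcendental lattices have the same discriminant. Billi and Li Bassi avoid this assumption when $H_X$ has prime discriminant and $T(X)$ has large rank \cite[Lemma 4.2]{BL25}. Our method applies for all $n$ and all Picard ranks.

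\begin{theorem}\label{thm:hk}
Let $X$ and $Y$ be $L$-equivalent projective hyperk\"ahler manifolds of \Kn-type with $\End(T(X)_\Q)=\Q$. Then $T(X)$ and $T(Y)$ are Hodge isometric.
\end{theorem}

\begin{proof}
Let $T=T(X)$. As before, $r(H_Y)=r(H_X)=1$ and $\Delta(H_Y)=\Delta(H_X)$. The inclusion $f_X$ generates $\Hom(T,H_X)$. Let $f_Y$ generate $\Hom(T,H_Y)$.

For a Hodge structure $H$, let $C(H)$ be the quotient of $H$ by the sum of the images of all morphisms $T\to H$. This construction commutes with direct sums, so the order of the torsion subgroup of $C(H)$ is multiplicative. Since $C(H_X)=H_X/T$ is torsion-free, so is $C(H_Y)=H_Y/f_Y(T)$, by Proposition \ref{prop:realisation}. The map $f_Y$ is injective and its image has finite index in $T(Y)$. It is therefore an isomorphism onto $T(Y)$.

Now let $S$ be $X$ or $Y$. We claim that $f_S^\dagger$ generates the infinite cyclic group $\Hom(H_S,T^*)$. Since $f_S$ is injective with primitive image, $f_S^\dagger$ maps $H_S^*$ onto $T^*$. Hence $T^*/f_S^\dagger(H_S)$ is a quotient of $H_S^*/H_S$, and so it is cyclic. If $f_S^\dagger$ is $m$ times a generator, this cyclic group surjects onto $T^*/mT^*\simeq(\Z/m\Z)^{\rk T}$. As $\rk T\geq2$, we get $m=\pm1$, which proves the claim.

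The proof of Lemma \ref{lem:key} used unimodularity only to establish this claim. Its conclusion therefore holds for $f_X$ and $f_Y$. For $f_X$ it gives $\Delta(H_X)=1$, and for $f_Y$ it then shows that $f_Y$ preserves the forms.
\end{proof}

In particular, the hypothesis of equal discriminants in \cite[Theorems 5.2 and 5.3]{Mei24} follows from the other hypotheses of those theorems.

Our argument does not settle Conjecture \ref{conj} for K3 surfaces with non-scalar Hodge endomorphisms. In that case the pairing \eqref{eq:pairing} takes values in a larger number field, and the two groups in it are modules over the order $\End(T)$ and its conjugate. These modules need not be free, and even when they are, the determinant is defined only up to units.

\end{document}
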